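\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_{h}}
\newcommand{\fn}[1]{\lfloor #1\rfloor_{h_n}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{A short proof of strong convergence for nonlinearity-truncated
accelerated exponential Euler-type approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Hutzenthaler, Jentzen, and Salimova showed that an explicit, fully discrete,
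nonlinearity-truncated exponential Euler-type scheme converges strongly for a
class of stochastic partial differential equations with rough additive noise.
We give a short, self-contained proof of their theorem under weaker hypotheses.
The proof consists of one energy inequality, one induction over the time steps,
and dominated convergence. It needs no singular Gronwall lemma, no estimate of
the truncation error or of the spectral tail, and no outer measures. We also
give a short proof of the application to stochastic Kuramoto--Sivashinsky
equations, for a wider range of truncation levels.
\end{abstract}

\section{Introduction}

Almost surely convergent approximations converge strongly as soon as a higher
moment stays bounded. Consider the stochastic evolution equation
\begin{equation}\label{eq:see}
X_t=\int_0^t e^{(t-s)A}F(X_s)\,ds+O_t ,
\end{equation}
where $F$ may grow superlinearly and the process $O$ carries the initial value
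and a rough additive noise. Hutzenthaler, Jentzen, \& Salimova~\cite{HJS}
obtained both almost sure convergence and moment bounds for the explicit scheme
\begin{equation}\label{eq:scheme}
\cX^n_t=\int_0^t P_n e^{(t-s)A}\,
\one_{\{\|\cX^n_{\fn{s}}\|_\varrho+\|\cO^n_{\fn{s}}\|_\varrho\le h_n^{-\chi}\}}
F(\cX^n_{\fn{s}})\,ds+\cO^n_t .
\end{equation}
Here $P_n$ is a spectral projection, $h_n$ is the step size, and $\cO^n$
approximates $O$. Their structural hypothesis is a coercivity condition whose
coefficients depend on the noise (see~\eqref{eq:coer} below). Their main result,
Theorem~4.6 in~\cite{HJS}, rests on fourteen preparatory results. In this
article we derive all of its assertions from two lemmas and two propositions,
each with a proof of about half a page or less.

Some modification of the Euler method is necessary, because its moments can
diverge for superlinear drifts~\cite{HJK11}. Taming and truncation restore
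strong convergence; see~\cite{HJK12,HJ15} in finite dimensions and Becker \&
Jentzen~\cite{BJ} for space-time white noise. The scheme~\eqref{eq:scheme} is a
truncated version of the accelerated exponential Euler method of Jentzen \&
Kloeden~\cite{JK}. The work closest to~\cite{HJS} is Jentzen, Salimova, \&
Welti~\cite{JSW}. It relaxes the exponential integrability hypothesis by
transforming the noise, which adds a layer to the argument, and it is applied
and extended in~\cite{Ma,MS}. We do not reprove that extension. Strong rates are
known for related schemes under additional structure, for instance for
Allen--Cahn equations~\cite{BGJK} and, recently, for Burgers equations with
space-time white noise~\cite{CS}. These results do not contain the abstract
theorem of~\cite{HJS}, and we know of no earlier short proof of it.

The motivating example in~\cite{HJS} is the periodic stochastic
Kuramoto--Sivashinsky equation
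\begin{equation}\label{eq:ks}
\partial_t X=-\partial_x^4X-\partial_x^2X-X\,\partial_xX+\partial_x\dot W
\end{equation}
on $(0,1)$, where $\dot W$ is space-time white noise. For this equation and
$\varrho\in(1/16,1/8)$, Corollary~\ref{cor:ks} below gives
\[
\lim_{n\to\infty}\sup_{t\in[0,T]}\E\big[\|X_t-\cX^n_t\|_{L^2(0,1)}^q\big]=0
\qquad\text{for all } q\in(0,\infty)
\]
whenever $0<\chi<11/48$. The corresponding result in~\cite{HJS} requires
$\chi\le\varrho/2-1/32$, and hence $\chi<1/32$.

We keep the three stages of~\cite{HJS} and treat them as follows.

\emph{A priori bounds.} The idea of applying an energy estimate to
$\cX^n-\cO^n$, with the noise frozen at the last grid point, is that of
Proposition~2.5 in~\cite{HJS}. We shorten its execution by expressing every
quantity in powers of the truncation level $R=h_n^{-\chi}$. During one step
$\cX^n-\cO^n$ moves by at most a multiple of $R^{-\vartheta}$, while the relevant
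Lipschitz constant of $F$ is at most a multiple of $R^{\vartheta}$. Freezing the
drift therefore costs only a constant. This form of the argument also shows that
one of the two restrictions on $\chi$ in~\cite{HJS} can be dropped outside a
borderline case.

\emph{Pathwise convergence.} In Section~3 of~\cite{HJS} the error is split into
five terms, and the singular Gronwall lemma of Henry~\cite{Henry} is applied. The
resulting Mittag-Leffler bound still involves the size of the approximation,
which a further induction has to control. We instead insert the exact solution
into the untruncated scheme, bound the residual by a number $\delta_n$, and check
by a single induction that the error stays below $2\delta_ne^{\mu t}$. Below this
barrier the drift is never switched off, so no truncation error arises. Moreover,
$\delta_n\to0$ simply because a continuous path has compact range. The exponential
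weight is the device of Bielecki~\cite{Bielecki}. Inductions that keep a numerical
solution near the exact one are classical, and one occurs in Proposition~3.3
of~\cite{HJS}.

\emph{Strong convergence.} Section~4.1 of~\cite{HJS} develops a uniform notion of
convergence in probability by means of outer measures. We evaluate the error at a
deterministic sequence of nearly maximizing times, where the usual Vitali argument
applies.

For~\eqref{eq:ks} we verify coercivity with a coefficient that is subquadratic in
a Hilbert norm of the noise. This removes the need for supremum-norm estimates,
for the Banach space form of Fernique's theorem, and for convergence rates of the
stochastic convolution.

Sections~\ref{sec:apriori} and~\ref{sec:path} are deterministic and contain the
first two stages. Section~\ref{sec:strong} states and proves the main result,
Theorem~\ref{thm:main}, and Section~\ref{sec:ks} contains the application. No
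result from the works cited above is used in the proofs.

\subsection{Notation}\label{sec:notation}

Let $H$ be a separable real Hilbert space with a non-empty orthonormal basis $\HH$,
let $\lambda\colon\HH\to(0,\infty)$ satisfy $\inf_b\lambda_b>0$, and let $A$ be the
diagonal operator with $Ab=-\lambda_bb$ for $b\in\HH$. For $r\in\R$ let $H_r$ be the
completion of the span of $\HH$ in the norm
$\|v\|_r=(\sum_b\lambda_b^{2r}\langle b,v\rangle^2)^{1/2}$. We write
$\|\cdot\|=\|\cdot\|_0$, and $\langle\cdot,\cdot\rangle$ also denotes the duality of
$H_r$ and $H_{-r}$. For $r\le r'$ the embedding $H_{r'}\subseteq H_r$ is continuous
and dense. The inequalities $z^ae^{-z}\le1$ and $1-e^{-z}\le z^a$, valid for $z>0$
and $a\in[0,1]$, give for $t>0$
\begin{equation}\label{eq:sg}
\|e^{tA}v\|_{r+a}\le t^{-a}\|v\|_r,\qquad
\|(I-e^{tA})v\|_r\le t^a\|v\|_{r+a}.
\end{equation}

A \emph{spectral projection} is the orthogonal projection $P$ onto the span of a
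finite subset of $\HH$. It commutes with $e^{tA}$ and is a contraction on every
$H_r$. Spectral projections $P_n$, $n\in\N$, are called \emph{exhausting} if for
each $b\in\HH$ we have $P_nb=b$ for all large $n$. In that case $P_nv\to v$ for every
$v\in H_r$. Since the $P_n$ are contractions, the convergence is uniform on compact
subsets of $H_r$.

Given $h>0$, the \emph{grid points} are the multiples of $h$ in $[0,T]$, and $\fl{s}$
is the largest grid point not exceeding $s$.

\section{A priori bounds}\label{sec:apriori}

The goal of this section is the energy bound in Proposition~\ref{prop:apriori}. It
is preceded by two lemmas. The first records elementary properties of convolutions,
and the second bounds the cost of freezing the drift.

\subsection{Setting}\label{sec:setting}

Use the notation of Section~\ref{sec:notation}. Let $T,\theta,\vartheta\in(0,\infty)$,
$p\in[2,\infty)$, $\varphi\in[0,1)$, $\alpha\in[0,1/2]$, and
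$0\le\rho<\varrho<1-\alpha$, and put $\gamma=\alpha+\varrho\in(0,1)$. Let $\chi>0$
satisfy at least one of the conditions
\begin{equation}\label{eq:chi}
\text{(a)}\ \ \chi\le\min\Big\{\frac{1-\alpha-\rho}{1+2\vartheta},
\frac{\varrho-\rho}{1+\vartheta}\Big\},\qquad\qquad
\text{(b)}\ \ \chi<\frac{1-\alpha-\rho}{1+2\vartheta}.
\end{equation}
Let $F\colon H_\rho\to H_{-\alpha}$ be continuous, let
$\phi,\Phi\colon H_1\to[0,\infty)$ be Borel measurable, and assume for all
$v,w\in H_1$ that
\begin{align}
\langle v,F(v+w)\rangle&\le\phi(w)\|v\|^2+\varphi\|v\|_{1/2}^2+\Phi(w),
\label{eq:coer}\\
\|F(v)-F(w)\|_{-\alpha}&\le
\theta\big(1+\|v\|_\rho^\vartheta+\|w\|_\rho^\vartheta\big)\|v-w\|_\rho .
\label{eq:lip}
\end{align}
By density and continuity, \eqref{eq:lip} holds for all $v,w\in H_\rho$. The letter
$C$ stands for finite constants that depend only on the objects introduced so far.

Let $h>0$, let $P$ be a spectral projection, and let $o\colon[0,T]\to P(H)$ be any
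function. We call $x\colon[0,T]\to H_\varrho$ an \emph{approximation with data
$(h,P,o)$} if for all $t\in[0,T]$
\begin{equation}\label{eq:approx}
x_t=\int_0^te^{(t-s)A}f_{\fl{s}}\,ds+o_t,\qquad\text{where}\quad
f_\tau=\one_{\{\|x_\tau\|_\varrho+\|o_\tau\|_\varrho\le h^{-\chi}\}}\,PF(x_\tau).
\end{equation}

\subsection{Regularity of the numerical approximations}

\begin{lemma}\label{lem:reg}
In the setting of Section~\ref{sec:setting} the following hold.
\begin{enumerate}[(i)]
\item The map $g\mapsto\int_0^{\cdot}e^{(\cdot-s)A}g_s\,ds$ is a bounded linear operator
from $C([0,T],H_{-\alpha})$ to $C([0,T],H_\varrho)$.
\item Let $h>0$, let $P$ be a spectral projection, let $f_\tau\in P(H)$ for every grid
point $\tau$, and put $y_t=\int_0^te^{(t-s)A}f_{\fl{s}}\,ds$. Then $y$ is a continuous
$P(H)$-valued function, $y_s'=Ay_s+f_{\fl{s}}$ off the grid, and for $s\in[0,T]$ and
$\tau=\fl{s}$ we have
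\begin{equation}\label{eq:step}
y_s-y_\tau=(I-e^{(s-\tau)A})\big((-A)^{-1}f_\tau-y_\tau\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The integral in (i) at time $t$ equals $\int_0^te^{rA}g_{t-r}\,dr$. By~\eqref{eq:sg}
this integrand has $H_\varrho$-norm at most $r^{-\gamma}\sup_s\|g_s\|_{-\alpha}$, so (i)
follows by dominated convergence. On $P(H)$ the operator $A$ is an invertible matrix,
and (ii) is the variation of constants formula.
\end{proof}

\subsection{A priori bounds}

\begin{lemma}\label{lem:defect}
In the setting of Section~\ref{sec:setting}, let $x$ be an approximation with data
$(h,P,o)$, where $h\le1$, and put $y=x-o$. If $s\in[0,T]$ and $\tau=\fl{s}$ satisfy
$\|x_\tau\|_\varrho+\|o_\tau\|_\varrho\le h^{-\chi}$, then
\[
\|F(x_\tau)-F(y_s+o_\tau)\|_{-\alpha}\le C .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:defect}]
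Put $R=h^{-\chi}\ge1$. The truncation and~\eqref{eq:lip} with $w=0$ give
$\|f_u\|_{-\alpha}\le CR^{1+\vartheta}$ at every grid point $u$. By~\eqref{eq:step}
and~\eqref{eq:sg}, for every $\sigma\in[\rho,1-\alpha]$,
\[
\|y_s-y_\tau\|_\rho\le h^{1-\alpha-\rho}\|f_\tau\|_{-\alpha}
+h^{\sigma-\rho}\|y_\tau\|_\sigma .
\]
The first term is at most $CR^{-\vartheta}$, because~\eqref{eq:chi} implies
$h^{1-\alpha-\rho}\le R^{-1-2\vartheta}$. The second term obeys the same bound for a
suitable $\sigma$:
\begin{itemize}
\item Under (a), take $\sigma=\varrho$. Then $h^{\sigma-\rho}\le R^{-1-\vartheta}$ and
$\|y_\tau\|_\sigma\le R$.
\item Under (b), take $\sigma=\rho+(1+2\vartheta)\chi<1-\alpha$. Then
$h^{\sigma-\rho}=R^{-1-2\vartheta}$, and~\eqref{eq:sg} gives
$\|y_\tau\|_\sigma\le CR^{1+\vartheta}\int_0^Tr^{-\alpha-\sigma}\,dr\le CR^{1+\vartheta}$.
\end{itemize}
Thus $x_\tau$ and $y_s+o_\tau=x_\tau+(y_s-y_\tau)$ are at distance at most
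$CR^{-\vartheta}$ in $H_\rho$, and both have $H_\rho$-norm at most $CR$. Now~\eqref{eq:lip}
bounds the left-hand side of the claim by $CR^{\vartheta}R^{-\vartheta}=C$.
\end{proof}

\begin{prop}[A priori bounds]\label{prop:apriori}
In the setting of Section~\ref{sec:setting}, every approximation $x$ with data $(h,P,o)$
and $h\le1$ satisfies
\[
\sup_{t\in[0,T]}\|x_t-o_t\|^p\le
C\int_0^Te^{p\int_s^T\phi(o_{\fl{u}})\,du}
\max\big\{1,\Phi(o_{\fl{s}})^{p/2}\big\}\,ds .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Put $y=x-o$, let $s$ lie off the grid, and put $\tau=\fl{s}$. We claim that
\[
\langle y_s,f_\tau\rangle\le
\phi(o_\tau)\|y_s\|^2+\varphi\|y_s\|_{1/2}^2+\Phi(o_\tau)+C\|y_s\|_{1/2}.
\]
If the indicator in~\eqref{eq:approx} is zero, so is the left-hand side. Otherwise the
left-hand side equals $\langle y_s,F(x_\tau)\rangle$, which is at most
$\langle y_s,F(y_s+o_\tau)\rangle+C\|y_s\|_\alpha$ by Lemma~\ref{lem:defect}. The claim
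then follows from~\eqref{eq:coer} and $\alpha\le1/2$.

Since $\varphi<1$, the function $z\mapsto Cz-(1-\varphi)z^2$ is bounded above. Hence
\[
\tfrac{d}{ds}\|y_s\|^2=-2\|y_s\|_{1/2}^2+2\langle y_s,f_\tau\rangle
\le2\phi(o_\tau)\|y_s\|^2+C\max\{1,\Phi(o_\tau)\}.
\]
We integrate this linear inequality, using $y_0=0$ and $\phi\ge0$, and obtain for all
$t\in[0,T]$
\[
\|y_t\|^2\le C\int_0^Te^{2\int_s^T\phi(o_{\fl{u}})\,du}\max\{1,\Phi(o_{\fl{s}})\}\,ds .
\]
It remains to take the power $p/2\ge1$ and apply Jensen's inequality.
\end{proof}

\section{Pathwise convergence}\label{sec:path}

The next result uses neither the coercivity condition nor the upper bounds on $\chi$.

\begin{prop}\label{prop:path}
In the setting of Section~\ref{sec:setting}, let $x,o\in C([0,T],H_\varrho)$ satisfy
$x_t=\int_0^te^{(t-s)A}F(x_s)\,ds+o_t$ for all $t\in[0,T]$. For $n\in\N$ let $x^n$ be an
approximation with data $(h_n,P_n,o^n)$. Suppose that $h_n\to0$, that the $P_n$ are
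exhausting, and that $\sup_t\|o_t-o^n_t\|_\varrho\to0$. Then
$\sup_t\|x_t-x^n_t\|_\varrho\to0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Put $K=1+\sup_t(\|x_t\|_\varrho+\|o_t\|_\varrho)$. By~\eqref{eq:lip}, $F$ has a Lipschitz
constant $L$ as a map from the closed ball of radius $K$ in $H_\varrho$ to $H_{-\alpha}$.
Since $\gamma<1$, we can choose $\mu>0$ with
$L\int_0^\infty r^{-\gamma}e^{-\mu r}\,dr\le1/2$. Define
\[
\delta_n=\sup_t\|o_t-o^n_t\|_\varrho+\frac{T^{1-\gamma}}{1-\gamma}\,
\sup_s\big\|F(x_s)-P_nF(x_{\fn{s}})\big\|_{-\alpha}.
\]
The path $s\mapsto F(x_s)\in H_{-\alpha}$ is uniformly continuous and has compact range,
so $\delta_n\to0$. Let $n$ be so large that $2\delta_ne^{\mu T}\le1$ and
$h_n^{-\chi}\ge2K$. It suffices to show for all $t\in[0,T]$ that
\begin{equation}\label{eq:barrier}
\|x_t-x^n_t\|_\varrho\le2\delta_ne^{\mu t}.
\end{equation}

Fix $t$ and suppose that~\eqref{eq:barrier} holds at all grid points $\tau<t$. At these
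points $\|x^n_\tau\|_\varrho\le K$ and $\|o^n_\tau\|_\varrho\le K$, so the indicator
in~\eqref{eq:approx} equals one. Therefore
\begin{align*}
x_t-x^n_t={}&o_t-o^n_t+\int_0^te^{(t-s)A}\big[F(x_s)-P_nF(x_{\fn{s}})\big]\,ds\\
&+\int_0^te^{(t-s)A}P_n\big[F(x_{\fn{s}})-F(x^n_{\fn{s}})\big]\,ds .
\end{align*}
By~\eqref{eq:sg} the first line has $H_\varrho$-norm at most $\delta_n$, and we get
\[
\|x_t-x^n_t\|_\varrho\le\delta_n+L\int_0^t(t-s)^{-\gamma}\,2\delta_ne^{\mu s}\,ds
\le\delta_n+\delta_ne^{\mu t}\le2\delta_ne^{\mu t}.
\]
So~\eqref{eq:barrier} holds at $t$ whenever it holds at all earlier grid points. By
induction it holds at every grid point, and then at every $t\in[0,T]$.
\end{proof}

\section{Strong convergence}\label{sec:strong}

We now combine Propositions~\ref{prop:apriori} and~\ref{prop:path}. The theorem below
contains Theorem~4.6 in~\cite{HJS} and differs from it in only two hypotheses. First,
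\cite{HJS} allows only case~(a) of~\eqref{eq:chi}. Second, \cite{HJS} assumes that
$\inf\{\lambda_b\colon b\in\HH,\ P_nb=0\}\to\infty$, which implies that the $P_n$ are
exhausting.

\subsection{Main result of this article}

\begin{theorem}\label{thm:main}
Assume the setting of Section~\ref{sec:setting}. Let $(\Omega,\mathcal F,\P)$ be a
probability space, let $\varXi\in\mathcal F$ have probability one, let $h_n>0$ satisfy
$h_n\to0$, and let $P_n$ be exhausting spectral projections. Let
$X,O\colon[0,T]\times\Omega\to H_\varrho$ be stochastic processes with continuous paths.
For $n\in\N$ let $\cX^n\colon[0,T]\times\Omega\to H_\varrho$ and
$\cO^n\colon[0,T]\times\Omega\to P_n(H)$ be stochastic processes, and put
\begin{align}
\XX^n_t&=\int_0^tP_ne^{(t-s)A}\,
\one_{\{\|\cX^n_{\fn{s}}\|_\varrho+\|\cO^n_{\fn{s}}\|_\varrho\le h_n^{-\chi}\}}
F(\cX^n_{\fn{s}})\,ds+\cO^n_t,\label{eq:XX}\\
Z_n&=\int_0^Te^{p\int_s^T\phi(\cO^n_{\fn{u}})\,du}
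\max\big\{1,\Phi(\cO^n_{\fn{s}})^{p/2}\big\}\,ds.\label{eq:Z}
\end{align}
Suppose that for each $t\in[0,T]$ and $n\in\N$, almost surely, \eqref{eq:see} holds and
$\XX^n_t=\cX^n_t$. Suppose also that $\sup_t\|O_t-\cO^n_t\|_\varrho\to0$ at every point of
$\varXi$, and that
\begin{equation}\label{eq:moment}
\limsup_{n\to\infty}\sup_{t\in[0,T]}\E\big[\|\cO^n_t\|^p+Z_n\big]<\infty .
\end{equation}
Define
\[
\tilde\Omega=\varXi\cap\big\{\text{\eqref{eq:see} holds for all }t\in[0,T]\big\}
\cap\big\{\XX^n_{\fn{s}}=\cX^n_{\fn{s}}\text{ for all }n\in\N,\ s\in[0,T]\big\}.
\]
Then
\begin{enumerate}[(i)]
\item $\tilde\Omega\in\mathcal F$ and $\P(\tilde\Omega)=1$;
\item $\sup_{t\in[0,T]}\|X_t(\omega)-\XX^n_t(\omega)\|_\varrho\to0$ for every
$\omega\in\tilde\Omega$;
\item for every $n$, $\XX^n-\cO^n$ is an $H_\varrho$-valued stochastic process with
continuous paths;
\item $\limsup_{n\to\infty}\sup_{t\in[0,T]}\E\big[\|X_t\|^p+\|\cX^n_t\|^p
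+\sup_{s\in[0,T]}\|\XX^n_s-\cO^n_s\|^p\big]<\infty$;
\item $\lim_{n\to\infty}\sup_{t\in[0,T]}\E\big[\|X_t-\cX^n_t\|^q\big]=0$ for every
$q\in(0,p)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The paths of $\XX^n-\cO^n$ have the form in Lemma~\ref{lem:reg}(ii), and $\XX^n_t-\cO^n_t$
is a linear function of finitely many random vectors in $P_n(H)$. This gives (iii). By
Lemma~\ref{lem:reg}(i), both sides of~\eqref{eq:see} are stochastic processes with
continuous paths, so it is enough to require~\eqref{eq:see} at rational times. Hence
$\tilde\Omega$ is a countable intersection of events of probability one, which gives (i).

For $\omega\in\tilde\Omega$ the path $\XX^n(\omega)$ is an approximation with data
$(h_n,P_n,\cO^n(\omega))$. Proposition~\ref{prop:path} therefore yields (ii), and
Proposition~\ref{prop:apriori} yields $\sup_s\|\XX^n_s-\cO^n_s\|^p\le CZ_n$ on
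$\tilde\Omega$ whenever $h_n\le1$. This supremum is measurable by (iii). In view
of~\eqref{eq:moment} there are $N\in\N$ and $M<\infty$ such that for all $n\ge N$ and
$t\in[0,T]$
\[
\E\big[\sup\nolimits_s\|\XX^n_s-\cO^n_s\|^p\big]\le M,\qquad
\E\big[\|\cX^n_t\|^p\big]=\E\big[\|\XX^n_t\|^p\big]\le M .
\]
Fatou's lemma and (ii) give $\E[\|X_t\|^p]\le M$ as well. This proves (iv).

Let $q\in(0,p)$. For $n\ge N$ choose a deterministic time $t_n\in[0,T]$ such that the random
variable $D_n=\|X_{t_n}-\XX^n_{t_n}\|$ satisfies
\[
\sup\nolimits_t\E\big[\|X_t-\cX^n_t\|^q\big]\le\E[D_n^q]+1/n .
\]
Then $\E[D_n^p]\le2^pM$, and $D_n\to0$ almost surely by (ii). For every $a>0$ we have
$D_n^q\le\min\{D_n,a\}^q+a^{q-p}D_n^p$, so dominated convergence gives
$\limsup_n\E[D_n^q]\le2^pMa^{q-p}$. Letting $a\to\infty$ proves (v).
\end{proof}

\section{Stochastic Kuramoto--Sivashinsky equations}\label{sec:ks}

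This section deduces Corollary~5.10 in~\cite{HJS} from Theorem~\ref{thm:main}. We use
It\^o's isometry and the Sobolev embedding of the periodic space $W^{1/4,2}$ into
$L^4(0,1)$.

\subsection{Setting}\label{sec:kssetting}

Let $H=L^2(0,1)$ with the basis $e_0=1$, $e_k=\sqrt2\cos(2\pi k\,\cdot)$,
$e_{-k}=\sqrt2\sin(2\pi k\,\cdot)$, $k\in\N$. Let $T,\eta>0$ and $\kappa\in\R$, and let
$Ae_k=-\lambda_ke_k$ with $\lambda_k=16\pi^4k^4-4\pi^2k^2+\eta$ for $k\in\Z$. Since
$\lambda_k$ is comparable to $1+k^4$, the space $H_r$ is the periodic Sobolev space of order
$4r$. Put $F(v)=\eta v-\frac\kappa2(v^2)'$ for $v\in H_{1/16}$. Let $\varrho\in(1/16,3/4)$,
$\chi\in(0,11/48)$, and $\xi\in H_\varrho$, and let $b_k,\tilde b_k\in\R$ satisfy
\[
S:=1+\sum_{k\in\Z}\lambda_k^{2\varrho-1}(b_k^2+\tilde b_k^2)<\infty .
\]
Let $W^k$, $k\in\Z$, be independent standard Brownian motions, and define the stochastic
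convolution
\[
G_t=\sum_{k\in\Z}\Big[\int_0^te^{-\lambda_k(t-s)}
\big(b_k\,dW^k_s+\tilde b_k\,dW^{-k}_s\big)\Big]e_k .
\]
Let $P_n$ project onto the span of $\{e_k\colon|k|\le n\}$, and let $h_n>0$ satisfy $h_n\to0$.
Let $X$ be an $H_\varrho$-valued process with continuous paths, and let $\cX^n$ be
$P_n(H)$-valued processes. Assume for each $t$ and $n$ that, almost surely, \eqref{eq:see}
holds with $O_t=e^{tA}\xi+G_t$ and~\eqref{eq:scheme} holds with
$\cO^n_t=P_n(e^{tA}\xi+G_t)$. In this section $C$ may depend on all of these parameters, but
not on $n$ or $t$.

The setting of Section~5.1 in~\cite{HJS} is a special case. There $\xi\in H_{1/4}$,
$\chi\le\varrho/2-1/32$, and $\sum_{k\ne0}|k|^{4\beta-4}(b_k^2+\tilde b_k^2)<\infty$ for some
$\beta\in(2\varrho,1/2)$. Equation~\eqref{eq:ks} corresponds to $\eta=\kappa=1$, $b_k=0$, and
$\tilde b_k=2\pi k$, in which case $S<\infty$ for $\varrho<1/8$.

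\subsection{Properties of the nonlinearity}

\begin{lemma}\label{lem:ksF}
In the setting of Section~\ref{sec:kssetting} there are $c,\theta>0$ such that all assumptions
of Section~\ref{sec:setting} hold with $\alpha=1/4$, $\rho=1/16$, $\vartheta=1$, $\varphi=1/2$,
\[
\phi(w)=c\big(1+\|w\|_\varrho^{16/11}\big),\qquad\text{and}\qquad
\Phi(w)=c\big(1+\|w\|_\varrho^4\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ksF}]
Condition~(b) in~\eqref{eq:chi} reads $\chi<11/48$. We have $\|u'\|_{-1/4}\le C\|u\|$,
$\|u'\|\le C\|u\|_{1/4}$, and $\|u\|_{L^4}\le C\|u\|_{1/16}$. Together with
$\|v^2-w^2\|\le\|v+w\|_{L^4}\|v-w\|_{L^4}$ this gives~\eqref{eq:lip} on $H_{1/16}$, and hence
the continuity of $F$.

For $v,w\in H_1$, integration by parts and $\int_0^1v'v^2\,dx=0$ give
\[
\langle v,F(v+w)\rangle=\eta\langle v,v+w\rangle+\kappa\int_0^1v'vw\,dx
+\frac\kappa2\int_0^1v'w^2\,dx .
\]
The first term is at most $2\eta\|v\|^2+C\|w\|_\varrho^2$. The last is at most
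$C\|v\|_{1/2}\|w\|_\varrho^2\le\frac14\|v\|_{1/2}^2+C\|w\|_\varrho^4$. H\"older's inequality
gives $\|v\|_r\le\|v\|^{1-2r}\|v\|_{1/2}^{2r}$ for $r\in[0,1/2]$. By this and Young's
inequality, the middle term is at most
\[
C\|v\|_{1/4}\|v\|_{1/16}\|w\|_{1/16}\le C\|v\|_{1/2}^{5/8}\|v\|^{11/8}\|w\|_\varrho
\le\tfrac14\|v\|_{1/2}^2+C\|w\|_\varrho^{16/11}\|v\|^2 .
\]
Adding the three bounds proves~\eqref{eq:coer}.
\end{proof}

\subsection{Properties of the stochastic convolution process}

The next lemma is the well-known elementary Hilbert space case of Fernique's theorem.

\begin{lemma}\label{lem:gauss}
In the setting of Section~\ref{sec:kssetting} we have
$\E\big[\exp\big(\|G_t\|_\varrho^2/(4S)\big)\big]\le\sqrt2$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
By It\^o's isometry, the centered Gaussian variable $\langle e_k,G_t\rangle$ has variance at most
$(b_k^2+\tilde b_k^2)/\lambda_k$. Hence $\|G_t\|_\varrho^2/S=\sum_kw_kN_k^2$ with standard normal
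variables $N_k$, not necessarily independent, and weights $w_k\ge0$ with $\sum_kw_k\le1$. By
convexity, the expectation in question is at most
$\sum_kw_k\E[e^{N_k^2/4}]+1-\sum_kw_k$, and $\E[e^{N_k^2/4}]=\sqrt2$.
\end{proof}

\subsection{Strong convergence}

\begin{cor}\label{cor:ks}
In the setting of Section~\ref{sec:kssetting} we have
$\lim_{n\to\infty}\sup_{t\in[0,T]}\E[\|X_t-\cX^n_t\|^q]=0$ for every $q\in(0,\infty)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:ks}]
Fix $p>\max\{2,q\}$. By Lemmas~\ref{lem:ksF} and~\ref{lem:reg}(i), the process
$O_t=X_t-\int_0^te^{(t-s)A}F(X_s)\,ds$ is a modification of $e^{tA}\xi+G_t$ with continuous paths
in $H_\varrho$. Put $\cO^n=P_nO$. Each path of $O$ has compact range, so
$\sup_t\|O_t-\cO^n_t\|_\varrho\to0$ everywhere on $\Omega$. For given $t$ and $n$, the right-hand
side of~\eqref{eq:scheme} involves $\cO^n$ at finitely many times only. Thus~\eqref{eq:scheme}
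still holds almost surely for this choice of $\cO^n$.

It remains to check~\eqref{eq:moment}. The inequality $ab\le a^2+b^2$ and Jensen's inequality in
time give
\[
Z_n\le\int_0^T\Big[e^{2pT\phi(\cO^n_{\fn{s}})}+1+\Phi(\cO^n_{\fn{s}})^p\Big]\,ds .
\]
Since $\|\cO^n_t\|_\varrho\le\|\xi\|_\varrho+\|G_t\|_\varrho$ almost surely and $16/11<2$, we have
\[
\|\cO^n_t\|^p+e^{2pT\phi(\cO^n_t)}+\Phi(\cO^n_t)^p\le C\exp\big(\|G_t\|_\varrho^2/(4S)\big)
\]
almost surely. Lemma~\ref{lem:gauss} now yields~\eqref{eq:moment}, and Theorem~\ref{thm:main}(v)
with $\varXi=\Omega$ gives the claim.
\end{proof}

\end{document}
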